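\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{emptythm}{}[section]

\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\khar}{char}
\DeclareMathOperator{\HM}{H}

\newcommand{\He}{\mathrm{He}}
\newcommand{\too}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}

\begin{document}

\title[On Noether's problem for extraspecial groups]
{On Noether's problem for extraspecial groups of order $3^{7}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14E08; Secondary: 12F12, 16K20, 20F55}
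\keywords{Noether's problem, extraspecial groups, reflection groups, versal torsors, symbol algebras}


\begin{abstract}
Let $k$ be a field of characteristic $\not=2,3$ containing the cube roots of unity.
We prove that the quotient of $\PP^{26}$ by the Heisenberg group of order $3^{7}$ is
rational over~$k$. It follows that, given enough roots of unity, Noether's problem has a
positive answer for both extraspecial groups of this order, and that these groups have
generic polynomials with the least possible number of parameters. The proof is a reduction
to the invariants of the Hessian pseudo-reflection group.
\end{abstract}

\maketitle

\section{Introduction}
\label{IntroSect}\bigbreak

\noindent
Let $G$ be a finite group and $k$ a field, and denote by $k(G)$ the field of $G$-invariant
rational functions on the regular representation. {\it Noether's problem} asks whether $k(G)$
is rational, i.e.\ purely transcendental, over~$k$. If so, then $G$ has a versal torsor over a
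rational field, and its Galois extensions can be written down in terms of free parameters.
The usual way to get a negative answer is to find a non constant unramified cohomological
invariant, see Saltman~\cite{Sa84} and Serre~\cite[Part I, Sects.\ 33 and 34]{CohInv}.

\smallbreak

Positive answers need a construction. For reflection groups it is provided by the theorem of
Chevalley, Shephard and Todd, on which also the splitting principle of Gille and
Hirsch~\cite{GH22} rests. No general construction is known for the extraspecial groups of
order~$p^{1+2n}$, although these are as close to being abelian as a non abelian group can be, and
although their unramified Brauer group over~$\mathbb{C}$ vanishes~\cite{KK14}. For such a
group the task is essentially to parametrize the solutions of
$$
(a_{1},b_{1})\, +\,\ldots\, +\, (a_{n},b_{n})\; =\; 0
$$
in the Brauer group, where $(a,b)$ is the symbol algebra of degree~$p$. By a theorem of
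Karpenko and Merkurjev~\cite{KM08} a versal torsor needs at least $p^{n}$ parameters.

\medbreak

In this article we solve the problem for $p=n=3$. To state the result let $\omega\in k$ be a
primitive cube root of unity and $V$ the $k$-vector space with basis $e_{i}$, $i\in\Z/3$. Define
$X,Z\in\Sl (V)$ by $Xe_{i}=e_{i+1}$ and $Ze_{i}=\omega^{i}e_{i}$. The {\it Heisenberg group}
$H_{n}\subset\Gl (V^{\otimes n})$ is generated by the copies of $X$ and~$Z$ acting on the single
factors. It is the extraspecial group of order $3^{1+2n}$ and exponent~$3$.

\medbreak

\noindent
{\bf Theorem.}
{\it
Let $k$ be a field of characteristic $\not=2,3$ which contains a primitive cube root of unity.
\begin{itemize}
\item[(i)]
The quotients of $V^{\otimes 3}$ and of $\PP (V^{\otimes 3})=\PP^{26}$ by $H_{3}$ are rational over~$k$.

\smallbreak

\item[(ii)]
Let $G$ be a finite $3$-group whose commutator subgroup has order~$3$ and whose center has
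index~$3^{6}$, for instance an extraspecial group of order~$3^{7}$. If $k$ contains a root of unity
whose order is the exponent of~$G$, then $k(G)$ is rational over~$k$.
\end{itemize}
}

\medbreak

\noindent
In particular, the lower bound of $27$ parameters is attained over a rational field.

\smallbreak

The main point of the proof is to exchange the Heisenberg group for another finite group without
changing the quotient. The connected group $\PGL_{3}^{3}$ acts on~$\PP^{26}$, and this action
has a plane as a slice. The normalizer~$N$ of the slice is an extension of the Hessian group of
order~$216$ by~$(\Z/3)^{2}$, and the Hessian group is the projective image of a pseudo-reflection
group. We pass from $H_{3}$ to~$N$ by means of Wedderburn's theorem on algebras of degree three. The
kernel $(\Z/3)^{2}$ is then removed using a four dimensional torus which has an endomorphism with
square~$-3$.

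\medbreak

For odd $p$ Noether's problem has been solved for the extraspecial groups of order~$p^{3}$, see
Chu and Kang~\cite{CK01}, and for those of order~$3^{5}$ by Chu, Hoshi, Hu and Kang~\cite{CHHK15}.
We know of no earlier solution with $p$ odd and $n\geq 3$, even for stable rationality. For $p=2$ the
problem is closely related to the one for spinor groups, for which we refer to Reichstein and
Scavia~\cite{RS20}. The recent progress on Noether's problem in~\cite{Sc26} and~\cite{Alt26} concerns
alternating groups.

\smallbreak

Two of our ingredients are not new. The slice goes back to Thrall and Chanler~\cite{TC38}. It
is a Cartan subspace in the sense of Vinberg~\cite{Vi76}, and has been studied further by
Nurmiev~\cite{Nu00} and by Bhargava and Ho~\cite{BH16}. We include a proof of what we need about it. The
quadric of Kummer elements in an algebra of degree three is also well known, cf.\ Rost~\cite{Ro99},
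and a twisted quadric with a rational point serves to compare two quotients in Scavia's
article~\cite{Sc26} as well.

\smallbreak

We do not solve the problem for all extraspecial groups. Our method says nothing for $p\geq 5$,
and for $p=3$ and $n\geq 4$ it gives only a reduction to a connected group.

\bigbreak

The article is organized as follows. In Section~\ref{PrelimSect} we collect what we need about twisted
forms and the Hessian group. Section~\ref{LemmasSect} contains the two rationality statements for
twisted varieties on which the argument is based. We describe the slice and prove the rationality
of $\PP^{26}/H_{3}$ in Section~\ref{MainSect}. In the last section we derive the remaining assertions of
the theorem, and give applications to generic polynomials and symbol algebras.

\bigbreak

\begin{emptythm}
\label{NotationsSubSect}
{\bf Notations.}
Throughout $k$ is a field as in the theorem, $\bar{k}$ is an algebraic closure of~$k$, and
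$\omega$, $V$, $X$, $Z$, $H_{n}$ are as above. We write $\PGL_{3}$ for $\PGL (V)$.

\smallbreak

Varieties are quasi-projective and geometrically integral, and $B\approx B'$ means that $B$ and~$B'$ are
birationally equivalent over their field of definition. A vector space is identified with the associated
affine space, and $\PP (\, -\, )$ is its space of lines. For units $a,b$ of a commutative $k$-algebra we
denote by $(a,b)$ the {\it symbol algebra} with generators $x,y$ and relations $x^{3}=a$, $y^{3}=b$,
$yx=\omega xy$.
\end{emptythm}

\goodbreak
\section{Preliminaries: Twisted forms and the Hessian group}
\label{PrelimSect}\bigbreak

\begin{emptythm}
\label{TwistSubSect}
{\bf Twisted forms.}
Let $G$ be a finite group which acts on the $k$-varieties $B$ and~$Y$, and assume that the action on~$B$ is
faithful. Then the Galois extension $k(B)\supseteq K:=k(B)^{G}$ is a $G$-torsor~$\tau$ over~$K$, and
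the generic fiber of
$$
(Y\times B)/G\,\too\, B/G
$$
is the twisted form~${}^{\tau}Y$. Hence, if ${}^{\tau}Y\times\A^{r}$ is rational over~$K$, then
\begin{equation}
\label{TwistEq}
(Y\times B)/G\,\times\,\A^{r}\;\approx\; B/G\,\times\,\A^{r+\dim Y}\, .
\end{equation}
By Hilbert's Theorem 90 this applies with $r=0$ if $Y$ is a linear representation of~$G$. The latter
statement is known as the {\it no-name lemma}, see~\cite[Sect.\ 3]{CTS07}.
\end{emptythm}

\begin{emptythm}
\label{HessSubSect}
{\bf The Hessian group.}
Let $E\simeq\F_{3}^{2}$ be the image of $H_{1}$ in $\PGL_{3}(k)$. Then $H_{1}$ is the full preimage of~$E$
in $\Sl_{3}(\bar{k})$, and $H_{n}$ acts on $\PP (V^{\otimes n})$ through~$E^{n}$. Denoting by
$\tilde{t}\in H_{1}$ a lift of $t\in E$, the rule
$$
\tilde{s}\,\tilde{t}\, =\,\langle s,t\rangle\,\tilde{t}\,\tilde{s}
$$
defines a non degenerate alternating pairing $E\times E\too\mu_{3}$. Under conjugation by~$E$ the space
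$\End (V)$ is the direct sum of the nine lines $k\cdot\tilde{t}$, and these belong to the nine different
characters of~$E$. It follows that $E$ is its own scheme theoretic centralizer in~$\PGL_{3}$.

\smallbreak

The {\it Hessian group} $\He$ is the normalizer of~$E$ in $\PGL_{3}(\bar{k})$. It preserves the pairing,
and so $\He/E$ embeds into $\Sl (E)\simeq\Sl_{2}(\F_{3})$. Let $\Gamma\subset\He$ be generated by the classes of
the matrices $(\omega^{ij})_{i,j}$ and $\diag (\omega ,1,1)$. These act on~$E$ as an element of order four and
as a transvection, respectively, and so $\Gamma$ maps onto $\Sl (E)$. They commute with the involution
$e_{i}\mapsto e_{-i}$, which inverts~$E$, and so $\Gamma\cap E=1$. Therefore
$$
\He\, =\, E\rtimes\Gamma\,\subset\,\PGL_{3}(k)\, ,\qquad\Gamma\,\simeq\,\Sl_{2}(\F_{3})\, ,\qquad |\He |\, =\, 216\, .
$$

\smallbreak

The following is classical.
\end{emptythm}

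\begin{emptythm}
\label{HessLem}
{\bf Lemma.}
{\it
The surface $\PP (V)/\He$ is rational over~$k$.
}

\begin{proof}
Let $\widetilde{\He}\subset\Gl (V)$ be generated by the $\He$-conjugates of the pseudo-reflection
$\diag (\omega ,1,1)$. Its image in~$\He$ is a normal subgroup. This subgroup maps onto $\Sl (E)$, which is
generated by the conjugates of a transvection. It contains therefore $[\Gamma ,E]=E$, and so is equal to~$\He$.

\smallbreak

The scalars in $\widetilde{\He}$ have determinant in~$\mu_{3}$. Hence $\widetilde{\He}$ is finite of order dividing
$9\cdot 216$, which is prime to $\khar k$. By the Chevalley-Shephard-Todd theorem, see~\cite[Chap.\ V, \S 5]{LIE4-6},
its ring of invariants is a polynomial ring in three homogeneous elements $f_{1},f_{2},f_{3}$. The function field of
$\PP (V)/\He$ is thus generated by the Laurent monomials of degree zero in $f_{1},f_{2},f_{3}$, and these form a
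free abelian group of rank two.
\end{proof}
\end{emptythm}

\goodbreak
\section{Rationality of two twisted varieties}
\label{LemmasSect}\bigbreak

\begin{emptythm}
\label{YSubSect}
{\bf The variety of symbol presentations.}
Let
$$
Y\, :=\;\big\{\, ([x],[y])\in\PGL_{3}\times\PGL_{3}\,\big|\, yx=\omega xy\,\big\}
$$
with its reduced structure. Over $\bar{k}$ every such pair is conjugate to $([X],[Z])$, and the stabilizer
of this pair is the centralizer of~$E$. Hence
$$
Y\,\simeq\,\PGL_{3}/E\, .
$$
This is a variety of dimension eight on which $\PGL_{3}$ acts faithfully. If a $\PGL_{3}$-torsor over a field
$K\supseteq k$ corresponds to the central simple algebra~$A$ of degree three, then the twist of~$Y$ by this torsor
is the variety~$Y_{A}$ of pairs $([x],[y])\in\PP (A)\times\PP (A)$ with $x,y$ invertible and $yx=\omega xy$.
\end{emptythm}

\begin{emptythm}
\label{YLem}
{\bf Lemma.}
{\it
For every field $K\supseteq k$ and every central simple $K$-algebra~$A$ of degree three the variety~$Y_{A}$ is
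rational over~$K$.
}

\begin{proof}
Let $Q\subset\PP (A)$ be defined by $\Trd (x)=\Trd (x^{2})=0$. Since $\khar k\not=2,3$ this is a smooth quadric of
dimension six. Its open subset $Q^{0}$, where $\Nrd (x)\not=0$, consists of the classes of all invertible elements with
reduced characteristic polynomial $T^{3}-\Nrd (x)$. By Wedderburn's theorem, see~\cite[\S 19]{BookInv}, the algebra~$A$
is cyclic, and so a symbol algebra because $\omega\in K$. Hence $Q^{0}(K)\not=\emptyset$, and $Q$ is rational.

\smallbreak

If $([x],[y])$ is a point of~$Y_{A}$ then $x$ is conjugate to $\omega x$, and so $[x]\in Q^{0}$. Conversely, let $[x]$ be a
geometric point of~$Q^{0}$. Then $x$ has the three different eigenvalues $\lambda ,\omega\lambda ,\omega^{2}\lambda$ for
some $\lambda\not=0$. The solutions~$y$ of $yx=\omega xy$ form therefore a three dimensional vector space, which contains
invertible elements. It follows that $Y_{A}$ is a dense open subset of the projective bundle of a vector bundle of rank
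three over~$Q^{0}$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{RSubSect}
{\bf A monomial representation.}
Let $E^{\vee}\simeq\F_{3}^{2}$ be the character group of~$E$, written additively, and $\Omega:=E^{\vee}\setminus\{ 0\}$.
We denote by~$R$ the vector space with basis $r_{\chi}$, $\chi\in\Omega$. The rules
$$
t\cdot r_{\chi}\, :=\,\chi (t)\, r_{\chi}\qquad\mbox{and}\qquad\gamma\cdot r_{\chi}\, :=\, r_{\gamma\chi}
\qquad (t\in E,\;\gamma\in\Gamma)
$$
make $R$ a faithful representation of~$\He$ of dimension eight. The group~$\Gamma$ acts on the quotient~$R/E$.
\end{emptythm}

\begin{emptythm}
\label{RLem}
{\bf Lemma.}
{\it
For every field $K\supseteq k$ and every $\Gamma$-torsor~$\tau$ over~$K$ the variety ${}^{\tau}(R/E)\times\A^{4}$ is
rational over~$K$.
}

\begin{proof}
We use $\tau$ to view $\Gamma$-modules as Galois modules. Let $P$ be the quasi-trivial $K$-torus with character
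lattice~$\Z [\Omega ]$. It is open in~${}^{\tau}R$ and contains the finite group $M:={}^{\tau}E$, and we have
${}^{\tau}(R/E)\approx P/M$.

\smallbreak

The four elements $[\chi ]+[-\chi ]$ span a permutation sublattice of~$\Z [\Omega ]$. The quotient~$S$ is a lattice of rank
four, generated by elements $\varepsilon_{\chi}$, $\chi\in\Omega$, with $\varepsilon_{-\chi}=-\varepsilon_{\chi}$. Dually we get
an exact sequence of tori
$$
1\,\too\, T\,\too\, P\,\too\, P_{0}\,\too\, 1\, ,
$$
where $T$ has character lattice~$S$. The group~$M$ is contained in~$T$, and this inclusion is dual to the surjection
$$
\pi\, :\; S\,\too\, E^{\vee}\, ,\quad\varepsilon_{\chi}\,\longmapsto\,\chi\, .
$$
The torus $T$ is the Weil restriction, from an \'etale algebra of degree four, of the norm one torus of a quadratic
\'etale extension. Hence $T$ is rational over~$K$, and $\HM^{1}(K',T)$ is annihilated by~$2$ for all fields $K'\supseteq K$.

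\medbreak

\noindent
{\bf Claim.}
There is an endomorphism $\varphi$ of~$T$ with kernel~$M$ and $\varphi^{2}=-3$.

\medbreak

Fix a non zero alternating form $\det :E^{\vee}\times E^{\vee}\too\F_{3}$. It is $\Gamma$-invariant, and so
$$
\psi (\varepsilon_{\chi})\, :=\;\sum_{\det (\chi ,\chi')=1}\varepsilon_{\chi'}
$$
defines a $\Gamma$-linear endomorphism of~$S$. The element $\psi^{2}(\varepsilon_{\chi})$ is the sum of the
$\varepsilon_{\chi''}$ over all pairs $(\chi',\chi'')$ with $\det (\chi ,\chi')=\det (\chi',\chi'')=1$. In this sum
$\chi''=-\chi$ occurs three times, and $\chi''=\chi$ does not occur. Each of the six remaining elements of~$\Omega$ occurs
exactly once, and these terms cancel in pairs. Hence $\psi^{2}=-3$, and so $\psi (S)$ has index~$9$ in~$S$.

\smallbreak

The three solutions $\chi'$ of $\det (\chi ,\chi')=1$ form an affine line over~$\F_{3}$, and so their sum is zero. This means
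$\pi\circ\psi=0$. As the kernel of~$\pi$ has index~$9$ as well, it is equal to~$\psi (S)$. The endomorphism~$\varphi$ dual
to~$\psi$ has therefore the claimed properties.

\medbreak

Let now $K':=K(P_{0})$, and let $F$ and $F'$ be the generic fibers of $P\too P_{0}$ and $P/M\too P_{0}$, respectively. Then $F$ is a
$T$-torsor over~$K'$, whose class we denote by~$c$. Identifying $T/M$ with~$T$ via~$\varphi$, also $F'$ is a $T$-torsor, and its
class is $c'=\varphi_{\ast}(c)$. Since $2c=0$ we have
$$
\varphi_{\ast}(c')\, =\, -3c\, =\, c\, .
$$
Hence each of the two torsors becomes trivial over the function field of the other one, and so over~$K'$
$$
F'\times T\;\approx\; F'\times F\;\approx\; F\times T\, .
$$
It follows that $P/M\times T\approx P\times T$ over~$K$. This proves the lemma since $P$ and~$T$ are rational and $\dim T=4$.
\end{proof}
\end{emptythm}

\goodbreak
\section{The rationality theorem}
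\label{MainSect}\bigbreak

\begin{emptythm}
\label{SliceSubSect}
{\bf The slice.}
Set $W:=V^{\otimes 3}$. For $t\in E$ the operator
$$
\delta (t)\, :=\;\tilde{t}\otimes\tilde{t}\otimes\tilde{t}\;\in\, H_{3}
$$
does not depend on the lift~$\tilde{t}$, and $\delta$ is a linear representation of~$E$ on~$W$. If $u\in\bar{k}^{\times}H_{3}$ has
class $(t_{1},t_{2},t_{3})\in E^{3}$ then
\begin{equation}
\label{CommEq}
\delta (s)\, u\, =\,\langle s,t_{1}t_{2}t_{3}\rangle\, u\,\delta (s)\qquad\mbox{for all $s\in E$.}
\end{equation}
Let $C\subset W$ be the subspace of vectors fixed by~$\delta (E)$. It has the basis
$$
w_{j}\, :=\;\sum_{i\in\Z/3}e_{i}\otimes e_{i+j}\otimes e_{i-j}\, ,\qquad j\in\Z/3\, .
$$
We consider the following finite subgroups of $\PGL_{3}(k)^{3}$:
$$
\begin{array}{r@{\; :=\;}l}
N & \big\{\, (t_{1}\gamma ,t_{2}\gamma ,t_{3}\gamma )\,\big|\, t_{i}\in E,\; t_{1}t_{2}t_{3}=1,\;\gamma\in\Gamma\,\big\}\, , \\[2mm]
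N' & \big\{\, (\gamma ,t\gamma ,t^{-1}\gamma )\,\big|\, t\in E,\;\gamma\in\Gamma\,\big\}\, , \\[2mm]
\Delta & \big\{\, (t,t,t)\,\big|\, t\in E\,\big\}\, , \\[2mm]
D & \big\{\, (1,t,t^{-1})\,\big|\, t\in E\,\big\}\, .
\end{array}
$$
Then $N=\Delta\rtimes N'$, $N'\simeq D\rtimes\Gamma$, and $N\cap E^{3}=\Delta\times D$.
\end{emptythm}

\begin{emptythm}
\label{NLem}
{\bf Lemma.}
{\it
The plane $\PP (C)$ is stable under~$N$. The subgroup~$\Delta$ acts trivially on it, the subgroup $N'$ acts faithfully, and
$\PP (C)/N'\simeq\PP (V)/\He$.
}

\begin{proof}
A lift of $\gamma\in\Gamma$ to $\Gl (V)$ normalizes~$H_{1}$, and so its third tensor power normalizes $\delta (E)$ and
preserves~$C$. The group $\Delta$ acts trivially by the definition of~$C$. Further we have
$$
(1\otimes X\otimes X^{-1})\, w_{j}\, =\, w_{j+1}\qquad\mbox{and}\qquad
(1\otimes Z\otimes Z^{-1})\, w_{j}\, =\,\omega^{2j}w_{j}\, .
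$$
Hence $N$ preserves $\PP (C)$, and if we identify $C$ with~$V$ by $w_{j}\mapsto e_{j}$, then $D$ is mapped isomorphically
onto $E\subset\PGL_{3}(k)$. An element of~$N'$ which acts trivially on $\PP (C)$ therefore centralizes~$D$. It thus lies in~$D$,
and so is the identity. The image of~$N'$ in $\PGL_{3}(k)$ normalizes~$E$ and has order~$216$, i.e.\ it is equal to~$\He$.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{SliceProp}
{\bf Proposition.}
{\it
Let $N$ act on $\PGL_{3}^{3}\times\PP (C)$ by $n\cdot (g,z)=(gn^{-1},nz)$. Then
$$
\Phi\, :\;\big(\PGL_{3}^{3}\times\PP (C)\big)/N\,\too\,\PP (W)\, ,\quad (g,z)\,\longmapsto\, gz\, ,
$$
is a birational morphism.
}

\begin{proof}
We can assume $k=\bar{k}$. Both sides are smooth of dimension~$26$, and so it is enough to show that $\Phi$ is \'etale at some
point and injective on a dense open subset. Let $w=a_{0}w_{0}+a_{1}w_{1}+a_{2}w_{2}\in C$.

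\smallbreak

For $h\in\End (V)$ denote by $h_{1},h_{2},h_{3}$ the operators on~$W$ given by~$h$ acting on one of the three factors. The
morphism $\Phi$ is \'etale at $(1,[w])$ if $W$ is spanned by~$C$ and the vectors $h_{i}w$. Let $1\not=t\in E$. By~(\ref{CommEq}) the
three vectors
\begin{equation}
\label{TripleEq}
\tilde{t}_{1}w\, ,\quad\tilde{t}_{2}w\, ,\quad\tilde{t}_{3}w
\end{equation}
obtained from $h=\tilde{t}$ lie in the eigenspace of $\delta (E)$ for the character $\langle\, -\, ,t\rangle$. Since
$$
Z_{2}w_{j}\, =\,\omega^{j}Z_{1}w_{j}\qquad\mbox{and}\qquad Z_{3}w_{j}\, =\,\omega^{-j}Z_{1}w_{j}\, ,
$$
they are linearly independent if $\tilde{t}=Z$ and $a_{0}a_{1}a_{2}\not=0$. The group~$\Gamma$, acting diagonally, preserves
$\PP (C)$, and it is transitive on $E\setminus\{ 1\}$. Hence for general~$w$ each of the eight triples~(\ref{TripleEq}) is linearly
independent. As they belong to different non trivial characters, they span together with~$C$ a space of dimension
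$8\cdot 3+3=27$. This is all of~$W$.

\medbreak

For the injectivity we contract the first factor of~$w$ with the linear form $(x_{0},x_{1},x_{2})\in V^{\vee}$. This gives a
$3\times 3$-matrix with entry $a_{j}x_{i}$ at the position $(i+j,i-j)$, whose determinant is
$$
(a_{0}^{3}+a_{1}^{3}+a_{2}^{3})\, x_{0}x_{1}x_{2}\; -\; a_{0}a_{1}a_{2}\, (x_{0}^{3}+x_{1}^{3}+x_{2}^{3})\, .
$$
Let $\mathcal{C}_{w}\subset\PP (V^{\vee})$ be its zero set. The other two factors give the same curve because $w$ is invariant under cyclic
permutations of the factors. For general~$w$ this is a smooth member of the Hesse pencil, and $E$ acts on such a curve as the group
of all translations by $3$-torsion points, see~\cite{AD09}.

\smallbreak

Let $U\subset\PP (C)$ be the dense open set of all $[w]$, such that $\mathcal{C}_{w}$ is a smooth cubic and $[w]$ has trivial
stabilizer in~$D$. Assume that $g[w]=[w']$ for some $[w],[w']\in U$ and $g=(g_{1},g_{2},g_{3})\in\PGL_{3}(k)^{3}$. We have to show
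$g\in N$.

\smallbreak

Each $g_{i}$ maps $\mathcal{C}_{w}$ isomorphically onto $\mathcal{C}_{w'}$, and so conjugates the translations by $3$-torsion points of
the first curve into those of the second. Hence $g_{i}$ normalizes~$E$, and we can write $g_{i}=t_{i}\gamma_{i}$ with $t_{i}\in E$ and
$\gamma_{i}\in\Gamma$.

\smallbreak

Let $\tilde{g}\in\Gl (W)$ be a lift of~$g$, let $t\in E$, and set $u:=\tilde{g}^{-1}\delta (t)\tilde{g}$. This is an element of
$k^{\times}H_{3}$ which fixes~$w$. Applying both sides of~(\ref{CommEq}) to~$w$ we see that its class
$$
\big(\gamma_{1}^{-1}t\gamma_{1},\,\gamma_{2}^{-1}t\gamma_{2},\,\gamma_{3}^{-1}t\gamma_{3}\big)\;\in\, E^{3}
$$
lies in $\Delta\times D$. As $[w]$ has trivial stabilizer in~$D$ this class lies in~$\Delta$. This holds for all $t\in E$, and so
$\gamma_{1}=\gamma_{2}=\gamma_{3}$. Consequently $(t_{1},t_{2},t_{3})$ maps a point of $\PP (C)$ into~$\PP (C)$, which by~(\ref{CommEq})
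is only possible if $t_{1}t_{2}t_{3}=1$. Hence $g\in N$.
\end{proof}

\medbreak

We can now prove the main result.
\end{emptythm}

\begin{emptythm}
\label{mainThm}
{\bf Theorem.}
{\it
The variety $\PP (W)/E^{3}=\PP^{26}/H_{3}$ is rational over~$k$.
}

\begin{proof}
The morphism $\Phi$ is equivariant for the left action of $E^{3}\subset\PGL_{3}^{3}$. The map $g\mapsto g^{-1}$ identifies
$E\backslash\PGL_{3}$ with $Y=\PGL_{3}/E$, and so Proposition~\ref{SliceProp} gives
$$
\PP (W)/E^{3}\;\approx\;\big(\, Y\times Y\times Y\times\PP (C)\,\big)/N\, ,
$$
where $N$ acts on the $i$th copy of~$Y$ through the $i$th projection $N\too\He$.

\smallbreak

In the following $N$ acts on a single copy of~$Y$, and on the representation~$R$ of Section~\ref{RSubSect}, through the first
projection. By Lemma~\ref{NLem} the kernel of the action on $\PP (C)$ is~$\Delta$, which the first projection maps isomorphically
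onto~$E$. Hence $N$ acts faithfully on $Y\times\PP (C)$ and on $R\times\PP (C)$, and both varieties can be used as the base~$B$
in~(\ref{TwistEq}). We get
$$
\begin{array}{r@{\;\approx\;}l@{\qquad}l}
\PP (W)/E^{3} & \big( Y\times\PP (C)\big)/N\,\times\,\A^{16} & \mbox{by Lemma~\ref{YLem}} \\[3mm]
 & \big( Y\times R\times\PP (C)\big)/N\,\times\,\A^{8} & \mbox{by the no-name lemma} \\[3mm]
 & \big( R\times\PP (C)\big)/N\,\times\,\A^{16} & \mbox{by Lemma~\ref{YLem}} \\[3mm]
 & \big( R/E\times\PP (C)\big)/N'\,\times\,\A^{16} & \mbox{since $N=\Delta\rtimes N'$.}
\end{array}
$$
The group $N'$ acts faithfully on $\PP (C)$, and through~$\Gamma$ on~$R/E$. By Lemma~\ref{RLem} and~(\ref{TwistEq}) the last variety
is therefore birationally equivalent to $\PP (C)/N'\times\A^{24}$. This is rational by Lemmas~\ref{NLem} and~\ref{HessLem}.
\end{proof}
\end{emptythm}

\goodbreak
\section{Noether's problem, generic polynomials and symbol algebras}
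\label{ApplSect}\bigbreak

\begin{emptythm}
\label{NoetherThm}
{\bf Theorem.}
{\it
Let $G$ be a finite $3$-group whose commutator subgroup~$G'$ has order~$3$ and whose center $Z(G)$ has index~$3^{6}$. Assume that
$k$ contains a root of unity whose order is the exponent of~$G$. Then:
\begin{itemize}
\item[(i)]
the field $k(G)$ is rational over~$k$; and

\smallbreak

\item[(ii)]
if $G$ is extraspecial, then $k(W')^{G}$ is rational over~$k$ for every faithful irreducible representation~$W'$ of~$G$. Such a
representation has dimension~$27$.
\end{itemize}
}

\begin{proof}
The subgroup $G'$ is central, and so the commutator is a non degenerate alternating pairing on $G/Z(G)$ with values in
$G'\simeq\Z/3$. In particular we have $G/Z(G)\simeq\F_{3}^{6}$. By our assumption $k$ is a splitting field of~$G$.

\smallbreak

Let $W'$ be an irreducible representation on which $G'$ acts non trivially. The center acts by scalars. We lift a symplectic basis of
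$G/Z(G)$ to~$G$, where $G'$ is identified with $\mu_{3}$ through its action on~$W'$. The cubes of the six resulting operators are scalars,
and their eigenvalues lie in~$k$. Dividing each operator by one of its eigenvalues we obtain operators which satisfy the same relations as
the standard generators of~$H_{3}$. Since $H_{3}$ has only one irreducible representation with a given non trivial central character, we
can identify $W'$ with~$W$ in such a way that $G$ acts on $\PP (W)$ through an isomorphism $G/Z(G)\simeq E^{3}$.

\smallbreak

Let $L$ be a sum of $r\geq 0$ one dimensional representations, such that $W\oplus L$ is faithful. The projection
$(W\setminus\{ 0\})\times\Gm^{r}\too\PP (W)$ is a torsor under $\Gm^{r+1}$. The action of this torus commutes with~$G$, and $Z(G)$ acts as a
subgroup of it. Hence the generic fiber of
$$
\big( (W\setminus\{ 0\})\times\Gm^{r}\big)/G\,\too\,\PP (W)/E^{3}
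$$
is a torsor under the split torus $\Gm^{r+1}/Z(G)$, and so is rational. By Theorem~\ref{mainThm} the field $k(W\oplus L)^{G}$ is rational over~$k$.

\smallbreak

For~(ii) we take $L=0$. For~(i) we take for~$L$ the sum of all one dimensional representations. Then $W\oplus L$ is a faithful direct summand
of the regular representation, and we conclude by the no-name lemma.
\end{proof}

\medbreak

This completes the proof of the theorem in the introduction. For the notion of a generic polynomial used in the next statement
we refer to~\cite{JLY02}.
\end{emptythm}

\begin{emptythm}
\label{GenericCor}
{\bf Corollary.}
{\it
Let $G$ be an extraspecial group of order~$3^{7}$, and assume that $k$ is infinite and contains a root of unity whose order is the exponent
of~$G$. Then $G$ has a generic polynomial over~$k$ with $27$ parameters, and none with fewer parameters.
}

\begin{proof}
By Kemper and Mattig~\cite{KeMa00} a faithful representation of dimension~$d$ with rational field of invariants gives a generic polynomial with $d$
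parameters. Conversely, the number of parameters is at least the essential dimension of~$G$, see~\cite[Chap.\ 8]{JLY02}. For a $p$-group over a
field containing a primitive $p$th root of unity this is the least dimension of a faithful representation~\cite{KM08}, which is~$27$ in our case.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{LiftCor}
{\bf Corollary.}
{\it
Assume that $k$ is infinite, and let $\mathcal{O}$ be a local $k$-algebra with residue field~$F$. Let $a_{i},b_{i}\in F^{\times}$ satisfy
$$
(a_{1},b_{1})\, +\, (a_{2},b_{2})\, +\, (a_{3},b_{3})\; =\; 0
$$
in $\Br (F)$. Then these six elements can be lifted to units of~$\mathcal{O}$ which satisfy the same relation in $\Br (\mathcal{O})$.
}

\begin{proof}
By Kummer theory an $E^{3}$-torsor over a local $k$-algebra is given by six units $a_{i},b_{i}$ modulo cubes, and we can normalize this
correspondence so that the twist of $\End (W)$ by the torsor is $\bigotimes_{i}(a_{i},b_{i})$. This algebra is split if and only if the
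torsor comes from an $H_{3}$-torsor. Now if $k(G)$ is rational over the infinite field~$k$, then every $G$-torsor over~$F$ lifts
to~$\mathcal{O}$, see Saltman~\cite[Sect.\ 5]{Sa82}. We apply this to $G=H_{3}$, and multiply the six units obtained by suitable cubes so that
their residue classes are the given ones.
\end{proof}

\medbreak

Finally we record what remains of the argument for an arbitrary number of factors. Let $G_{n}$ be the image of $\Sl_{3}^{n}$ in
$\Gl (V^{\otimes n})$, and let $U_{n}$ be the direct sum of $n$ copies of $\End (V)\oplus\End (V)$, where the $i$th factor of $\Sl_{3}^{n}$ acts on the
$i$th copy by conjugation. Then $\PGL_{3}^{n}$ acts generically freely on~$U_{n}$, and so does $G_{n}$ on $V^{\otimes n}\oplus U_{n}$.
\end{emptythm}

\begin{emptythm}
\label{ConnProp}
{\bf Proposition.}
{\it
For all $n\geq 1$ the fields $k(V^{\otimes n})^{H_{n}}$ and $k(V^{\otimes n}\oplus U_{n})^{G_{n}}$ are stably isomorphic over~$k$. In particular, the
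second field is stably rational for $n=3$.
}

\begin{proof}
The field $k(V^{\otimes n}\oplus U_{n})^{H_{n}}$ is rational over the first field by the no-name lemma. Over the second field it is the function
field of a twist of $G_{n}/H_{n}\simeq Y^{n}$ by a $G_{n}$-torsor. This twist has the form $Y_{A_{1}}\times\ldots\times Y_{A_{n}}$, and so is rational
by Lemma~\ref{YLem}.
\end{proof}
\end{emptythm}

\begin{emptythm}
\label{FinalRem}
{\bf Remarks.}
\begin{itemize}
\item[(i)]
The representation $\delta$ exists on $V^{\otimes n}$ whenever $3$ divides~$n$. Its eigenspaces have dimension $3^{n-2}$, whereas the
analog of~(\ref{TripleEq}) provides only $n$ vectors in each of them. So the proof of Proposition~\ref{SliceProp} works for $n=3$ only. We do not
know whether the fields in Proposition~\ref{ConnProp} are stably rational for $n\geq 4$.

\smallbreak

\item[(ii)]
For a prime $p\geq 5$ the elements with reduced characteristic polynomial $T^{p}-a$ in an algebra of degree~$p$ are no longer the points of a quadric, and we
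have no analog of Lemma~\ref{YLem}.
\end{itemize}
\end{emptythm}

\end{document}
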